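\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cox}{{\sf Cox}}
\newcommand{\Shi}{{\sf Shi}}
\newcommand{\Ish}{{\sf Ish}}
\newcommand{\Cov}{{\sf Cov}}
\newcommand{\Hilb}{{\sf Hilb}}
\newcommand{\arb}{{\sf arb}}
\newcommand{\Arb}{{\sf Arb}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unmainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

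\title[Logarithmic Modules of Deformations]{Logarithmic Modules of Shi, Ish, and Other Deformations of the Braid Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the logarithmic vector fields and logarithmic forms of deformations of the braid arrangement that need not be free. First we explain the Shi--Ish symmetry of Armstrong and Rhoades. For every graph $G$, the logarithmic modules of the deleted Shi and Ish arrangements are two specializations of one monomial module. Hence they have the same graded Betti numbers, which we determine. Then we find the Hilbert series of logarithmic $1$-forms for an arbitrary deformation. When the hyperplanes of each direction fill an interval of integers, the answer counts lattice points by the weight of an optimal spanning tree. A similar formula holds for vector fields when the deformation is transitive. The same statistic proves, for all alcoved polytopes, the rationality and reciprocity of graded Ehrhart series conjectured by Reiner and Rhoades.
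\end{abstract}

\maketitle

\section{Introduction}
Fix $n\geq 2$. The {\sf braid arrangement} $\Cox(n)$ consists of the hyperplanes $x_i=x_j$ in $\RR^n$. Following Postnikov and Stanley \cite{PS}, a {\sf deformation} of it is any finite set $\A$ of hyperplanes of the form $x_i-x_j=c$. A graph $G\subseteq\binom{[n]}{2}$, with edges written $ij$ for $i<j$, gives two examples:
\begin{align*}
\Shi(G)&:=\Cox(n)\cup\{x_i-x_j=1: ij\in G\},\\
\Ish(G)&:=\Cox(n)\cup\{x_1-x_j=i: ij\in G\}.
\end{align*}
Armstrong and Rhoades \cite{AR} discovered that these have equal characteristic polynomials and equal refined region counts, although their intersection posets can differ. They asked for a concept behind the coincidence. They also asked about freeness, and about other deformations.

The enumerative side of these questions is now well developed. Leven, Rhoades and Wilson \cite{LRW} gave bijections between Shi and Ish regions, and Bernardi \cite{Ber} counted the regions of every deformation with integer constants. The algebraic side concerns the modules of logarithmic vector fields and forms, and most of the work there is about freeness \cite{Ath,Y04}. In particular, Abe, Suyama and Tsujie \cite{AST} showed that the cones over $\Shi(G)$ and $\Ish(G)$ are free for the same graphs $G$. Most deformations are not free. For these, resolutions were found for certain families of rank two and three by Abe, Faenzi and Vall\`es \cite{AFV} and by Abe and Faenzi \cite{AF}. Graphic arrangements were related to Stanley--Reisner theory by Abe and Murai \cite{AM1,AM2}. Our purpose is to give formulas for deformations of every rank, with no freeness assumption.

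The statement requires some notation. We work modulo the line $\RR(1,\ldots,1)$ by setting $x_1=0$, and we put $S:=\CC[x_2,\ldots,x_n,z]$. The module of {\sf logarithmic vector fields} $D(\A)$ consists of the tuples $\theta\in S^n$ with $\theta_1=0$ such that
\begin{equation*}
x_i-x_j-cz\ \text{ divides }\ \theta_i-\theta_j\quad\text{for each hyperplane $x_i-x_j=c$ of $\A$.}
\end{equation*}
(This is the module usually called $D_0$ of the cone over $\A$.) Its dual $\Omega(\A):=\Hom_S(D(\A),S)$ is the module of {\sf logarithmic forms}. Both are graded by the degree of the coefficients. We write $\Hilb(N):=\sum_d \dim N_d\, q^d$ and $\beta_{i,d}(N):=\dim\Tor^S_i(N,\CC)_d$.

A {\sf board} is a set $B$ of cells in the square with rows $1,\ldots,n-1$ and columns $2,\ldots,n$. Thus a graph $G$ is a board, and so is its complement $G^c$ in the square. A {\sf cover} of $B$ is a set of rows and columns whose union contains $B$. Let $\Cov_d(B)$ be the inclusion poset of covers of size at most $d$, and set
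\begin{equation*}
\gamma_i(B,d):=\begin{cases}\dim H_i(\Cov_d(B);\CC)&\text{if } d<n-1,\\ \dim \widetilde H_i(\Cov_d(B);\CC)&\text{if } d\geq n-1.\end{cases}
\end{equation*}

For $I\subseteq[n]$ with $|I|\geq 2$, let $Z_I$ be the finite set of points $p\in\RR^I/\RR(1,\ldots,1)$ such that the hyperplane $x_i-x_j=p_i-p_j$ belongs to $\A$ for {\em all} $i\neq j$ in $I$. The functions on a finite point set $Z$ are filtered by polynomial degree. We write $h(Z;q)$ for the Hilbert series of the associated graded space.

Finally, integers $u=(u_{ij})_{i\neq j}$ define the {\sf interval deformation}
\begin{equation*}
\A(u):=\{x_i-x_j=c\ :\ c\in\ZZ,\ -u_{ji}\leq c\leq u_{ij}\}.
\end{equation*}
The intervals are independent of each other and may be empty. We call $u$ {\sf transitive} if all $u_{ij}\geq 0$ and $u_{ij}\leq u_{ik}+u_{kj}+1$ for distinct $i,j,k$. This is Bernardi's condition \cite{Ber} for intervals containing $0$. It holds for every $\Shi(G)$, and it holds for any $u$ after adding a large constant. An {\sf arborescence} is a spanning tree $T$ directed away from a root. Its {\sf weight} at the point $p$ is
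\begin{equation*}
\boxed{\,s_T(p):=\sum_{i\to j\,\in\, T}s_{ij}(p),\qquad\text{where}\qquad s_{ij}(p):=u_{ij}-p_i+p_j.\,}
\end{equation*}
For $p\in Z_I$, let $\arb(p)$ be the {\em least} weight of an arborescence on $I$ with root $\min I$. For $p\in\ZZ^n$, let $\Arb(p)$ be the {\em greatest} weight of an arborescence on $[n]$ whose root is $1$ and has exactly one child.

\begin{unmainthm}\hspace{.1in}
\begin{enumerate}
\item For every graph $G$, the logarithmic modules of $\Shi(G)$ and $\Ish(G)$ have the same graded Betti numbers. If $\A$ is either arrangement, then
\begin{equation*}
\beta_{i,d+1}(D(\A))=\gamma_i(G,d)\quad\text{and}\quad \beta_{i,d-2n+2}(\Omega(\A))=\gamma_i(G^c,d).
\end{equation*}
\item For {\bf every} deformation $\A$ we have
\begin{equation*}
(1-q)^n\,\Hilb(\Omega(\A))=n-1+\sum_{|I|\geq 2}(q^{-1}-1)^{|I|-1}\,h(Z_I;q^{-1}).
\end{equation*}
\item For every {\bf interval} deformation we have $h(Z_I;q)=\sum_{p\in Z_I}q^{\arb(p)}$.
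\item For every {\bf transitive} $u$ we have
\begin{equation*}
(1-q)\,\Hilb(D(\A(u)))=\sum_p q^{1+\Arb(p)},
\end{equation*}
summed over all $p\in\ZZ^n$ with $p_1=0$ and $p_i\geq u_{i1}$ for $i>1$.
\end{enumerate}
\end{unmainthm}
\begin{proof}
See Theorems \ref{thm:betti}, \ref{thm:forms}, \ref{thm:arb} and \ref{thm:fields}, in this order.
\end{proof}

For example, take $n=3$ and $G=\{12,23\}$. The poset $\Cov_2(G)$ is four points and $\Cov_3(G)$ is a circle. So for both Shi and Ish, part (1) gives the resolution
\begin{equation*}
0\to S(-4)\to S(-3)^3\to D(\A)\to 0.
\end{equation*}
In part (4) we have $\Arb(p)=\max(p_2,\,p_3+2)$ for $\Shi(G)$. Here are the first values of $1+\Arb(p)$:
\begin{center}
\begin{tabular}{c|ccccc}
$p_3\backslash p_2$&0&1&2&3&4\\ \hline
0&3&3&3&4&5\\
1&4&4&4&4&5\\
2&5&5&5&5&5
\end{tabular}
\end{center}
The sum is $3q^3+5q^4+7q^5+\cdots=(3q^3-q^4)/(1-q)^2$, as the resolution predicts.

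Part (3) has a consequence outside of arrangements. The sets $Z_I$ that occur there are the sets of lattice points of the {\sf alcoved polytopes} of Lam and Postnikov \cite{LP}. Up to lattice equivalence these include order polytopes, hypersimplices and Gelfand--Tsetlin polytopes. Reiner and Rhoades \cite{RR} used $h(Z;q)$ to define a graded Ehrhart series, and they conjectured that it is rational and satisfies a reciprocity law. We prove both statements for all alcoved polytopes.

Here is the plan of the paper.

In {\bf Section 2} we attach a monomial module to the board $G$ and show that both Shi and Ish arise from it by linear substitutions that preserve resolutions. This proves part (1).

In {\bf Section 3} we prove part (3), using Fulkerson's min-max theorem for arborescences, and we apply it to graded Ehrhart series.

In {\bf Section 4} we prove part (2) by partial fractions.

In {\bf Section 5} we identify logarithmic vector fields with rational functions on a torus and prove part (4). We deduce that the Hilbert series of all transitive deformations obey shift and duality laws of the kind proposed by Yoshinaga \cite{Y14}. We finish with the questions that our methods leave open.

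\section{The Shi--Ish Symmetry}
Fix a graph $G$. After homogenizing, the hyperplane of $\Shi(G)$ or $\Ish(G)$ attached to the edge $ij$ has the form $\ell_i=x_j$, where
\begin{equation}
\label{eq:ell}
\ell_i=x_i-z\ \text{ for Shi}\qquad\text{and}\qquad \ell_i=x_1-iz\ \text{ for Ish}.
\end{equation}
In this section we treat the $\ell_i$ as independent variables, and then we show that neither specialization loses any homological information.

\subsection{Cover ideals}
Let $P:=\CC[a_1,\ldots,a_{n-1},b_2,\ldots,b_n]$, with one variable for each row and each column. Write $a_I=\prod_{i\in I}a_i$ and $b_J=\prod_{j\in J}b_j$, and let $a$ and $b$ be the products over all rows and all columns. For a board $B$ define
\begin{equation*}
\cc(B):=\bigcap_{ij\in B}(a_i,b_j)\qquad\text{and}\qquad M(B):=\cc(B)/(b).
\end{equation*}
A monomial lies in $\cc(B)$ exactly when its support is a cover of $B$. The dual of $M(B)$ is $M(B)^*:=\Hom_{P/(b)}(M(B),P/(b))$, which equals $\Ext^1_P(M(B),P)$ up to a shift of degree.

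\begin{lem}
\label{lem:cover}
We have $M(B)^*=a^{-1}M(B^c)$. The projective dimensions of $M(B)$ and $M(B)^*$ are at most the number of columns. The same holds for boards in any rectangle.
\end{lem}
\begin{proof}
The ideal $M(B)$ of $P/(b)$ contains the nonzerodivisor $a$, so its dual is $a^{-1}\big((a,b):\cc(B)\big)/(b)$. The ideal $(a,b)$ is the intersection of all the primes $(a_i,b_j)$, and hence $(a,b):\cc(B)=\cc(B^c)$.

Next fix a monomial $m$ in the column variables. The polynomials $f$ in the row variables with $fm\in\cc(B)$ form a principal ideal $(a_I)$, where $I$ is the set of rows having a cell of $B$ in a column absent from $m$. Summing over the $m$ not divisible by $b$ shows that $M(B)$ is free over the ring of row variables. So its depth is at least the number of rows, and the Auslander--Buchsbaum formula gives the bound. The bound for $M(B)^*$ follows by taking complements.
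\end{proof}

\begin{lem}
\label{lem:tor}
Make $\CC[t]$ a $P$-module by sending every variable to $t$. Then $\Tor_i^P(M(B),\CC[t])_d$ has dimension $\gamma_i(B,d)$.
\end{lem}
\begin{proof}
Let $F_i$ be the free $P$-module with one generator of multidegree $C_i$ for each chain of covers $C_0\subsetneq\cdots\subsetneq C_i$. Give $F_\bullet$ the homogenized simplicial differential. In a multidegree with support $C$, this is the chain complex of the poset of covers contained in $C$. That poset has a maximum if $C$ is a cover and is empty otherwise. So $F_\bullet$ resolves $\cc(B)$.

The degree $d$ part of $F_\bullet\otimes\CC[t]$ is the chain complex of $\Cov_d(B)$. Now use the sequence $0\to (b)\to\cc(B)\to M(B)\to 0$. The space $(b)\otimes\CC[t]$ is one-dimensional in each degree $d\geq n-1$, and there it maps onto the line spanned by the class of a vertex in $H_0(\Cov_d(B))$. The result follows.
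\end{proof}

\subsection{Transversal substitutions}
Linear forms $\ell_1,\ldots,\ell_{n-1}\in S$ define a homomorphism $P\to S[t]$ by
\begin{equation*}
a_i\mapsto t-\ell_i,\qquad b_j\mapsto t-x_j.
\end{equation*}
We keep the names $a_i,b_j,b$ for the images, and we write $\overline N:=N\otimes_PS[t]$.

\begin{defn}
The substitution is {\sf transversal} to $G$ if the following holds. Whenever a nonempty subset of $G$ occupies exactly the rows $I$ and the columns $J$, the images of the $a_i$ ($i\in I$) and the $b_j$ ($j\in J$) span a space of dimension at least $|J|+\min(|I|,2)$.
\end{defn}

\begin{lem}
\label{lem:both}
Both substitutions in \eqref{eq:ell} are transversal to $G$.
\end{lem}
\begin{proof}
For Ish the forms are $t+iz$ and $t-x_j$, and the dimension is exactly $|J|+\min(|I|,2)$. For Shi, note that $t-x_1,\ldots,t-x_n,z$ are independent. If $I\cap J=\emptyset$, the dimension is $|I|+|J|$. Otherwise the span contains $z$ and has dimension $|I\cup J|+1$. Every cell $ij\in G$ has $i<j$, so the least element of $I\cup J$ is not in $J$. Hence $|I\cup J|+1\geq|J|+2$.
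\end{proof}

We will use the acyclicity lemma of Peskine and Szpiro \cite{PSz} in the following form. Consider a complex of finite free modules over a local ring, whose length is at most the depth of the ring. If its homology in positive degrees has finite length, then that homology vanishes.

\begin{lem}
\label{lem:special}
Let $M=M(G)$, and fix a substitution transversal to $G$. Then $\Tor_i^P(M,S[t])=\Tor_i^P(M^*,S[t])=0$ for $i>0$, and
\begin{equation*}
\overline M=\Big(\bigcap_{ij\in G}(a_i,b_j)S[t]\Big)\Big/(b),\qquad \overline{M^*}=\Hom_{S[t]/(b)}\big(\overline M,\,S[t]/(b)\big).
\end{equation*}
\end{lem}
\begin{proof}
Let $N$ be $M$ or $M^*$, and let $\pp$ be a prime of $S[t]$ containing $b$. (At other primes all of the modules vanish.) Let $P'$ be the localization of $P$ at the preimage of $\pp$, and put $N'=N\otimes_P P'$. Let $B$ be the set of cells $ij\in G$ with $a_i,b_j\in\pp$, and suppose that $B$ occupies the rows $I$ and the columns $J$. Then $\cc(G)P'=\cc(B)P'$. We bound $\pd N'$ in two cases.

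{\em Case 1: $|I|\leq1$ or $|J|\leq 1$.} Then $\cc(B)$ is $(a_I,b_J)$ or the unit ideal. So the torsion module $M'$ has projective dimension at most $1$. It is presented by a square matrix, and the transpose presents $\Ext^1(M',P')$. Thus $\pd N'\leq 1\leq\hgt\pp$.

{\em Case 2: $|I|,|J|\geq 2$.} Put $M_0=\cc(B)P'/(b_J)$ and $K=b_JP'/bP'$. We have an exact sequence $0\to K\to M'\to M_0\to 0$. The map $\Ext^2(M_0,P')\to\Ext^2(M',P')$ is an isomorphism, since both sides are identified with $\Ext^2(\cc(B)P',P')$. Hence the sequence stays exact under $\Ext^1(-,P')$. The modules $K$ and $\Ext^1(K,P')$ have projective dimension at most $1$. By Lemma \ref{lem:cover} for the rectangle $I\times J$, the modules $M_0$ and $\Ext^1(M_0,P')$ have projective dimension at most $|J|$. Transversality now gives $\pd N'\leq|J|\leq\hgt\pp-2$.

In both cases $\pd N'\leq\hgt\pp$. If some higher $\Tor$ were nonzero, a minimal prime in the support of $\bigoplus_{i>0}\Tor_i^P(N,S[t])$ would contradict the acyclicity lemma. So the higher $\Tor$ modules vanish, and $\pd\overline N_\pp\leq\pd N'$. It follows that $\overline N_\pp$ has depth at least $\min(2,\hgt\pp-1)$.

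Since $b$ is monic in $t$, the module $\overline N$ is finite over $S$ and $\hgt(\pp\cap S)=\hgt\pp-1$. Thus the depth estimate says that $\overline N$ is a reflexive $S$-module. In each of the two asserted equalities there is a natural map from the left side to the right side, and the right side is torsion-free over $S$. So it suffices to check that these maps are isomorphisms when $\hgt\pp\leq2$.

For such $\pp$, transversality shows that $B$ has at most one cell. The first equality is then clear. For the second we have $\pd M'\leq1$, so $\Ext^1(M',P')$ commutes with the base change.
\end{proof}

\subsection{The calculation}
We now recognize the logarithmic modules. The use of a difference operator for Shi is suggested by the discrete integrals of Suyama and Yoshinaga \cite{SY}.

\begin{thm}
\label{thm:betti}
Let $\A$ be $\Shi(G)$ or $\Ish(G)$, and use the corresponding substitution in \eqref{eq:ell}. There are isomorphisms of graded $S$-modules
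\begin{equation*}
D(\A)\cong\overline{M(G)}(-1)\qquad\text{and}\qquad\Omega(\A)\cong\overline{M(G^c)}(2n-2).
\end{equation*}
Consequently $\beta_{i,d+1}(D(\A))=\gamma_i(G,d)$ and $\beta_{i,d-2n+2}(\Omega(\A))=\gamma_i(G^c,d)$.
\end{thm}
\begin{proof}
The module $D(\Cox(n))$ has the classical basis $(x_1^k,\ldots,x_n^k)$, $1\leq k\leq n-1$. So each of its elements is given by $\theta_j=F(x_j)$ for a unique $F\in S[t]$ with $F(0)=0$ and $\deg_tF\leq n-1$. Define
\begin{equation*}
f(t)=\frac{F(t+z)-F(t)}{z}\ \text{ for Shi},\qquad f(t)=\frac{F(t)}{t}\ \text{ for Ish}.
\end{equation*}
In each case $\theta\mapsto f$ is an $S$-linear bijection onto the polynomials with $\deg_tf\leq n-2$, and it lowers degree by one. We identify these polynomials with $S[t]/(b)$.

Modulo $\ell_i-x_j$, we have $\theta_i-\theta_j\equiv zf(x_j)$ for Shi and $\theta_1-\theta_j\equiv izf(x_j)$ for Ish. So in both cases $\theta$ satisfies the condition for the edge $ij$ if and only if $f$ lies in $(t-x_j,\,\ell_i-x_j)=(a_i,b_j)$. Lemmas \ref{lem:both} and \ref{lem:special} give the first isomorphism.

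The module $\Hom_S(S[t]/(b),S)$ is freely generated over $S[t]/(b)$ by the functional ``coefficient of $t^{n-2}$'', which has degree $2-n$. So Lemma \ref{lem:special} gives $\Omega(\A)\cong\overline{M(G)^*}(n-1)$. Lemma \ref{lem:cover} turns this into the second isomorphism.

Finally, let $N$ be $M(G)$ or $M(G^c)$, with a free resolution $F_\bullet$ over $P$. By Lemma \ref{lem:special}, the complex $F_\bullet\otimes_PS[t]$ is a resolution of $\overline N$ by free $S$-modules. Hence $\Tor^S_i(\overline N,\CC)=\Tor_i^P(N,\CC[t])$, and Lemma \ref{lem:tor} applies.
\end{proof}

\subsection{Remarks}
Transversality is a Zariski open condition on the forms $\ell_i$. Thus the Shi and Ish modules belong to one irreducible family of reflexive modules with constant Betti numbers. We can also read off how far they are from being free.

\begin{cor}
Let $G\neq\emptyset$, and let $E=(a_ib_j: ij\in G)$ be the edge ideal of the board. Then $\pd D(\Shi(G))=\pd D(\Ish(G))=\reg(P/E)-1$.
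\end{cor}
\begin{proof}
The ideal $\cc(G)$ is the Alexander dual of $E$, so Terai's theorem (see \cite{HH}) gives $\pd\cc(G)=\reg(P/E)\geq1$. This is also $\pd_PM(G)$. By Lemma \ref{lem:special}, a minimal resolution of $M(G)$ remains a minimal resolution over $S[t]$. Passing from $S[t]$ to $S$ preserves depth, so it lowers projective dimension by one.
\end{proof}

By Fr\"oberg's theorem (see \cite{HH}), we have $\reg(P/E)=1$ exactly when the columns of the board, viewed as sets of rows, are nested. This recovers the freeness criteria of \cite{Ath} and \cite{AST}.

\section{Lattice Points and Trees}
In this section we compute $h(Z_I;q)$ for interval deformations. We may assume that $I=[n]$. Let $\Lambda:=\ZZ^n/\ZZ(1,\ldots,1)$, and represent its points with $p_1=0$. The set in question is
\begin{equation*}
Z(u):=\{p\in\Lambda: s_{ij}(p)\geq0\text{ for all }i\neq j\}.
\end{equation*}

\subsection{The method}
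The group algebra $\CC[\Lambda]$ is the ring of Laurent polynomials in $y_1,\ldots,y_n$ with $y_1\cdots y_n=1$. The {\sf order} $\ord\varphi$ of $\varphi\in\CC[\Lambda]$ is its order of vanishing at $y=(1,\ldots,1)$. We also view $\varphi=\sum\lambda_py^p$ as the functional $f\mapsto\sum\lambda_pf(p)$. Substituting $y_i=e^{\xi_i}$ shows that $\ord\varphi\geq d$ if and only if this functional kills all polynomials of degree less than $d$.

We will build polynomials of low degree out of trees, and functionals of high order out of cuts. The following theorem says that the two constructions meet. We say that an arc $i\to j$ {\sf enters} the set $K$ if $i\notin K$ and $j\in K$.

\begin{thm}[Fulkerson \cite{Ful}]
Give the arcs of the complete digraph on $[n]$ nonnegative integer weights $s_{ij}$. The least weight of an arborescence with root $1$ equals the greatest length of a list of nonempty sets $K_1,\ldots,K_d\subseteq\{2,\ldots,n\}$, repetitions allowed, such that each arc $i\to j$ enters at most $s_{ij}$ of them.
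\end{thm}

\subsection{The calculation}

\begin{thm}
\label{thm:arb}
For all integers $u_{ij}$ we have $h(Z(u);q)=\sum_{p\in Z(u)}q^{\arb(p)}$. Moreover, the Laurent polynomials supported on $Z(u)$ with order at least $d$ have a basis $\{\varphi_p:\arb(p)\geq d\}$, where $\varphi_p$ has lexicographically leading term $y^p$.
\end{thm}
\begin{proof}
Order the points of $\Lambda$ coordinatewise, and let $p\in Z(u)$. Choose an arborescence $T$ of weight $\arb(p)$ and define
\begin{equation*}
f_p(x):=\prod_{i\to j\,\in\,T}\binom{s_{ij}(x)}{s_{ij}(p)}.
\end{equation*}
This polynomial has degree $\arb(p)$, and $f_p(p)=1$. Suppose that $p'\in Z(u)$ and $f_p(p')\neq0$. Then $s_{ij}(p')\geq s_{ij}(p)$ on each arc of $T$. This says that the coordinates of $p'-p$ weakly increase as we move away from the root, so $p'\geq p$. Hence the $f_p$ are linearly independent on $Z(u)$.

Next apply Fulkerson's theorem to the weights $s_{ij}(p)$. It gives sets $K_1,\ldots,K_{\arb(p)}$, and we define
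\begin{equation*}
\varphi_p:=y^p\prod_{r=1}^{\arb(p)}\Big(1-\prod_{k\in K_r}y_k^{-1}\Big).
\end{equation*}
This has order $\arb(p)$. Subtracting the indicator vector of $K$ from a point lowers $s_{ij}$ by one if $i\to j$ enters $K$, and does not lower it otherwise. Therefore $\varphi_p$ is supported on $Z(u)$. Apart from $y^p$, all of its terms have exponent less than $p$. So the $\varphi_p$ are linearly independent.

Now fix $d$. The functions on $Z(u)$ given by polynomials of degree less than $d$ form a space of dimension at least $\#\{p:\arb(p)<d\}$. The annihilator of this space has dimension at least $\#\{p:\arb(p)\geq d\}$. The two dimensions add up to $|Z(u)|$, so both bounds are equalities.
\end{proof}

By symmetry, the theorem holds for any choice of root. For example, if $n=3$ and all $u_{ij}=1$, then $Z(u)$ consists of the vertices of a hexagon and its center. The values of $\arb$ are $0,1,1,2,2,2,3$.

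\subsection{Graded Ehrhart series}
Let $\Pi=\{x: x_i-x_j\leq u_{ij}\}$ be an alcoved polytope of dimension $n-1$. (Smaller dimensions reduce to this case by merging coordinates whose difference is constant.) Reiner and Rhoades \cite{RR} define
\begin{equation*}
E(t,q):=\sum_{m\geq0}h(m\Pi\cap\Lambda;q)\,t^m,\qquad E^\circ(t,q):=\sum_{m\geq1}h(m\Pi^\circ\cap\Lambda;q)\,t^m,
\end{equation*}
where $\Pi^\circ$ is the interior. The first series is the Hilbert series of their {\sf harmonic algebra}, which is the associated graded ring of the semigroup algebra of $\Pi$ for the filtration by order. Cavey \cite{Cav} gave this description, and he showed that the algebra need not be finitely generated for a general lattice polytope.

\begin{cor}
For every alcoved polytope, $E$ and $E^\circ$ are rational functions, and
\begin{equation*}
q^{\dim\Pi}E^\circ(t,q)=(-1)^{\dim\Pi+1}E(t^{-1},q^{-1}).
\end{equation*}
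The harmonic algebra is finitely generated and Cohen--Macaulay.
\end{cor}
\begin{proof}
Write $\arb_m$ for the statistic defined by $mu$. It is a minimum of finitely many integral linear functions of $(m,p)$. Hence
\begin{equation*}
C:=\{(m,p,d): m\geq 0,\ p\in m\Pi,\ d\leq\arb_m(p)\}
\end{equation*}
is a pointed rational cone of dimension $n+1$. By Theorem \ref{thm:arb}, the sum of $t^mq^d$ over its lattice points is $E/(1-q^{-1})$.

The interior lattice points of $m\Pi$ form the set $Z(mu-1)$, where the statistic is $\arb_m-(n-1)$. So the sum over the interior lattice points of $C$ is $q^{n-2}E^\circ/(1-q^{-1})$. By Stanley's reciprocity theorem \cite{Sta}, both sums are rational, and inverting the variables in the first gives $(-1)^{n+1}$ times the second. This is the stated identity.

Let $\mathcal B_{m,d}$ be the space of Laurent polynomials supported on $m\Pi$ with order at least $d$, and put $\mathcal B=\bigoplus_{m\geq0,\,d\in\ZZ}\mathcal B_{m,d}$. By Theorem \ref{thm:arb}, the algebra of leading terms of $\mathcal B$ is the semigroup algebra of the lattice points of $C$. That algebra is finitely generated and, by Hochster's theorem, Cohen--Macaulay. Both properties pass to $\mathcal B$ \cite{CHV}. The harmonic algebra is the quotient of $\mathcal B$ by the nonzerodivisor $1\in\mathcal B_{0,-1}$.
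\end{proof}

\section{Logarithmic Forms}
In this section $\A$ is an arbitrary deformation. We reduce the computation of $\Omega(\A)$ to interpolation on the sets $Z_I$.

\subsection{The method}
Dualizing the definition of $D(\A)$ at each prime of height one, and setting $z=1$, gives the following standard description. Let $W(\A)$ be the space of rational forms $\omega=\sum_i\omega_i\,dx_i$ such that
\begin{itemize}
\item each $\omega_i$ is a function of the differences of coordinates, and $\sum_i\omega_i=0$;
\item each $\omega_i$ has at most simple poles, and only along hyperplanes of $\A$ whose equations involve the index $i$.
\end{itemize}
The degree of a rational function is the degree of its numerator minus the degree of its denominator. Then $\Omega(\A)_d$ is the space of forms in $W(\A)$ whose coefficients have degree at most $d$. So $(1-q)\Hilb(\Omega(\A))$ is the Hilbert series of the associated graded space of $W(\A)$.

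Each point $p\in Z_I$ gives an element of $W(\A)$, namely
\begin{equation*}
\omega_{I,p}:=\sum_{i\in I}\frac{dx_i}{\prod_{j\in I\setminus\{i\}}\big((x_i-p_i)-(x_j-p_j)\big)}.
\end{equation*}
Its coefficients add up to zero because they are the residues of $dt/\prod_{j\in I}(t-x_j+p_j)$.

\subsection{The calculation}

\begin{thm}
\label{thm:forms}
For every deformation $\A$ we have
\begin{equation*}
(1-q)^n\,\Hilb(\Omega(\A))=n-1+\sum_{|I|\geq 2}(q^{-1}-1)^{|I|-1}\,h(Z_I;q^{-1}).
\end{equation*}
\end{thm}
\begin{proof}
We use induction on $n$, starting from $n=1$, where both sides are zero. Consider the map $\omega\mapsto\omega_n$ on $W(\A)$.

Let $\A'$ be the deformation of $\Cox(n-1)$ formed by the hyperplanes that do not involve $n$. If $\omega_n=0$, then the relation $\sum\omega_i=0$ shows that $\omega$ has no pole on a hyperplane involving $n$. Hence the kernel is $W(\A')\otimes\CC[x_n]$, with the tensor product filtration. By induction, it accounts for the constant $n-2$ and for the terms with $n\notin I$.

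To find the image, use the coordinates $v_j=x_j-x_n$ for $j<n$. Partial fractions in each variable give a unique expression
\begin{equation}
\label{eq:partial}
\omega_n=\sum_{J\subseteq[n-1]}\ \sum_{c}\ \frac{f_{J,c}}{\prod_{j\in J}(v_j-c_j)},\qquad f_{J,c}\in\CC[v_k:k\notin J].
\end{equation}
Here $c=(c_j)_{j\in J}$ runs over the vectors such that each hyperplane $v_j=c_j$ is in $\A$.

Suppose that $v_j=c_j$ and $v_k=c_k$ are in $\A$, with $j\neq k$, but that $x_j-x_k=c_j-c_k$ is not. Near a general point of their intersection, $\omega_n$ is $-\omega_j-\omega_k$ plus a regular function, and each of $\omega_j,\omega_k$ has a pole on at most one of the two hyperplanes. So $(v_j-c_j)(v_k-c_k)\omega_n$ vanishes on the intersection. By uniqueness of partial fractions in the other variables, no term of \eqref{eq:partial} has both factors in its denominator.

Thus, for $J\neq\emptyset$, only points $c\in Z_I$ occur in \eqref{eq:partial}, where $I=J\cup\{n\}$ and $c_n=0$. Conversely, each such term is the last coefficient of $\pm f_{J,c}\,\omega_{I,c}$, and a polynomial $f$ is the last coefficient of $f\,(dx_n-dx_1)$. This determines the image.

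It remains to follow the degrees. Write an element of the image as a polynomial plus a sum of pieces
\begin{equation*}
m\sum_{c\in Z_I}\frac{\lambda_c}{\prod_{j\in J}(v_j-c_j)}=m\sum_{e\in\mathbb{N}^J}\Big(\sum_c\lambda_cc^e\Big)\prod_{j\in J}v_j^{-e_j-1},
\end{equation*}
with one piece for each $J\neq\emptyset$ and each monomial $m$ in the variables $v_k$, $k\notin J$. The expansions of different pieces involve different Laurent monomials. So the degree of the sum is the greatest degree of a summand. The displayed piece has degree $\deg m-|J|-r$, where $r$ is the least degree of a polynomial not killed by the functional $\lambda$. Hence the image has graded Hilbert series
\begin{equation*}
\frac{1}{(1-q)^{n-1}}+\sum_{J\neq\emptyset}\frac{q^{-|J|}\,h(Z_{J\cup\{n\}};q^{-1})}{(1-q)^{n-1-|J|}}.
\end{equation*}

Each piece lifts to the form $\pm m\sum_c\lambda_c\,\omega_{I,c}$. Now $\omega_{I,c}$ is the translate by $c$ of a fixed homogeneous rational form of degree $-|J|$. In its Taylor expansion, the term of degree $-|J|-k$ is a polynomial of degree $k$ in $c$. The functional $\lambda$ kills the terms with $k<r$, so the lift has degree at most $\deg m-|J|-r$. Therefore every element of the image lifts without an increase in degree, and the Hilbert series of the kernel and the image add. Multiplying by $(1-q)^{n-1}$ gives the formula.
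\end{proof}

For example, let $G$ be the complete graph on three vertices. For Shi, the sets $Z_{12},Z_{13},Z_{23}$ have two points each and $Z_{123}$ is a triangle. For Ish, the four sets have $2,3,1,2$ points. In both cases the right side equals $2q^{-3}$.

\section{Logarithmic Vector Fields}
In this section we convert logarithmic vector fields into rational functions on the torus $y_1\cdots y_n=1$, and we count these functions with Theorem \ref{thm:arb}. Again we set $z=1$. Thus $D(\A)_d$ is the space of polynomial vector fields of degree at most $d$ that are tangent to $\A$. Such a field is determined by the differences $\theta_i-\theta_j$.

\subsection{Rational functions}
Put $\delta:=\prod_{i=1}^n(1-y_i)$ and $R:=\CC[\Lambda][\delta^{-1}]$. For $\varphi\in\CC[\Lambda]$, let $\deg_{ij}\varphi$ be the greatest value of $p_i-p_j$ on the support of $\varphi$. The functions $\deg_{ij}$ and $\ord$ are additive on products, so they extend to $R$. Note that $\deg_{ij}\delta=1$ and $\ord\delta=n$. Define
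\begin{equation*}
R(u):=\{f\in R:\deg_{ij}f\leq-1-u_{ij}\text{ for all }i\neq j\}.
\end{equation*}
For $f\in R$ and $x\in\Lambda$, let $f^{(i)}(x)$ be the coefficient of $y^{-x}$ when $f$ is expanded as a Laurent series in the independent variables $y_k$, $k\neq i$. The exponents $p$ in this expansion satisfy $p_i-p_j\leq\deg_{ij}f$. That is,
\begin{equation}
\label{eq:support}
f^{(i)}(x)=0\quad\text{whenever}\quad x_i-x_j<-\deg_{ij}f.
\end{equation}

\begin{lem}
\label{lem:theta}
For each $f\in R$ there is a unique polynomial vector field $\theta=\Theta(f)$ such that, for all $i\neq j$,
\begin{equation}
\label{eq:theta}
\theta_i(x)-\theta_j(x)=f^{(j)}(x)-f^{(i)}(x)
\end{equation}
at every $x\in\Lambda$ whose other coordinates are sufficiently far below $x_i$ and $x_j$.
\end{lem}
\begin{proof}
Such points are Zariski dense, which gives uniqueness. For existence we may assume by linearity that $f=y^p\prod_k(1-y_k)^{-e_k-1}$ with $e_k\geq0$. Put
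\begin{equation*}
g(t):=\prod_k\binom{t-x_k-p_k+e_k}{e_k},
\end{equation*}
and choose a polynomial $F$ with $F(t+1)-F(t)=g(t)$. The expansions of $(1-y)^{-e-1}$ at $0$ and at $\infty$ are $\sum_{r\geq0}\binom{r+e}{e}y^r$ and $-\sum_{r<0}\binom{r+e}{e}y^r$. Therefore $-f^{(j)}(x)$ is the sum of $g(t)$ over the integers $t$ with $\max_{k\neq j}(x_k+p_k)\leq t<x_j+p_j$. At the points in question the maximum is $x_i+p_i$. The same holds with $i$ and $j$ exchanged, so the differences of the polynomials $F(x_k+p_k)$ satisfy \eqref{eq:theta}.
\end{proof}

The next lemma is where transitivity enters.

\begin{lem}
\label{lem:tangent}
Let $u$ be transitive and let $f\in R(0)$. Then $\Theta(f)$ is tangent to $\A(u)$ if and only if $f\in R(u)$.
\end{lem}
\begin{proof}
Suppose that $f\in R(u)$. By \eqref{eq:support}, both $f^{(i)}$ and $f^{(j)}$ vanish when $-u_{ji}\leq x_i-x_j\leq u_{ij}$. So \eqref{eq:theta} shows that $\Theta(f)$ is tangent to $\A(u)$.

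Conversely, suppose that $\Theta(f)$ is tangent to $\A(u)$ but $f\notin R(u)$. Call a pair $(i,j)$ {\sf bad} if $\deg_{ij}f\geq-u_{ij}$. Choose a bad pair for which $e:=\deg_{ij}f$ is greatest. Note that $1\leq-e\leq u_{ij}$. We claim that
\begin{equation}
\label{eq:narrow}
\deg_{ik}f+\deg_{kj}f<e\quad\text{for all }k\neq i,j.
\end{equation}
Indeed, if $(i,k)$ or $(k,j)$ is bad, then one summand is at most $e$ and the other is at most $-1$. If neither is bad, then the sum is at most $-2-u_{ik}-u_{kj}\leq-1-u_{ij}<e$.

Write $f=\varphi/\delta^m$. Let $\hat\varphi$ and $\hat\delta$ be the parts of $\varphi$ and $\delta$ on which $p_i-p_j$ is greatest. Then $\hat\delta=-y_i\prod_{k\neq i,j}(1-y_k)$, and so
\begin{equation*}
\hat f:=\frac{\hat\varphi}{\hat\delta^m}=\frac{y_i^e\,\psi}{\prod_{k\neq i,j}(1-y_k)^m}
\end{equation*}
for a nonzero Laurent polynomial $\psi$ in the variables $y_k$, $k\neq i,j$. Since $\deg_{ik}\hat\delta=\deg_{kj}\hat\delta=1$, we have $\deg_{ik}\hat f\leq\deg_{ik}f$ and $\deg_{kj}\hat f\leq\deg_{kj}f$. The greatest and least exponents of $y_k$ in $\psi$ differ by $m+\deg_{ik}\hat f+\deg_{kj}\hat f-e$, which is less than $m$ by \eqref{eq:narrow}.

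So, up to a monomial factor, $\hat f$ is a fraction with polynomial numerator that is proper in each $y_k$. All of the power series coefficients of such a fraction are given by one nonzero polynomial in the exponents. In particular, $\hat f$ has nonzero coefficients for which the exponents of all the $y_k$ are as large as we please.

These coefficients are values of $f^{(i)}$ on the hyperplane $x_i-x_j=-e$, at points whose other coordinates are far below $x_i$ and $x_j$. On this hyperplane $f^{(j)}$ vanishes, by \eqref{eq:support}. So \eqref{eq:theta} shows that $\Theta(f)$ is not tangent to it. Since the hyperplane belongs to $\A(u)$, this is a contradiction.
\end{proof}

\begin{lem}
\label{lem:iso}
Let $u$ be transitive. Then $\Theta$ maps $\{f\in R(u):\ord f\geq1-n-d\}$ bijectively onto $D(\A(u))_d$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tangent} it suffices to treat $u=0$, where $\A(u)=\Cox(n)$. If $f\in R(0)$ and $\Theta(f)=0$, then that lemma, applied with all $u_{ij}$ equal to a large constant, gives $f=0$. So $\Theta$ is injective on $R(0)$.

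Put $\eta_k=1/(1-y_k)$. If $Q$ is a polynomial of degree at most $d-1$, then $Q(\eta)/\delta$ lies in $R(0)$. As $Q$ varies, the polynomial $g$ in the proof of Lemma \ref{lem:theta} (with $p=0$) runs over all polynomials of degree at most $d-1$ in $t$ and $x$. So the fields $\Theta(Q(\eta)/\delta)$ are exactly those with $\theta_k=F(x_k)-F(x_1)$ for a polynomial $F$ of total degree at most $d$. These make up $D(\Cox(n))_d$. By injectivity, every nonzero $f\in R(0)$ has the form $Q(\eta)/\delta$, and $\deg\Theta(f)=1+\deg Q$ when $Q$ is chosen of least degree.

It remains to show that $\ord Q(\eta)=-\deg Q$ for this choice. The $\eta_k$ satisfy the relation $\prod\eta_k-\prod(\eta_k-1)=0$, whose top degree part is the elementary symmetric polynomial $e_{n-1}$. By minimality, $e_{n-1}$ does not divide the top degree part of $Q$. Under the substitution $y_k=e^{\xi_k}$, with $\sum\xi_k=0$, the leading term of $\eta_k$ is $-1/\xi_k$. The points $(-1/\xi_k)_k$ are dense in the zero set of the irreducible polynomial $e_{n-1}$. So the top degree part of $Q$ does not vanish on all of them, as required.
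\end{proof}

\subsection{Counting the vector fields}

\begin{thm}
\label{thm:fields}
Let $u$ be transitive. The dimension of $D(\A(u))_d$ is the number of $p\in\ZZ^n$ such that $p_1=0$, $p_i\geq u_{i1}$ for $i>1$, and $\Arb(p)<d$.
\end{thm}
\begin{proof}
The space in Lemma \ref{lem:iso} is the increasing union over $m$ of the spaces
\begin{equation}
\label{eq:union}
\delta^{-m-1}\cdot\{\varphi\text{ supported on }Z(m-u)\ :\ \ord\varphi\geq mn+1-d\}.
\end{equation}
By Theorem \ref{thm:arb}, the dimension of \eqref{eq:union} is the number of $p'\in Z(m-u)$ at which every arborescence with root $1$ has weight at least $mn+1-d$. Here the weights $s'$ are those defined by $m-u$.

Put $p_1=0$ and $p_i=m-p'_i$ for $i>1$. For $i,j>1$ we find
\begin{equation*}
s'_{i1}(p')=p_i-u_{i1},\qquad s'_{1j}(p')=2m-s_{1j}(p),\qquad s'_{ij}(p')=m-s_{ij}(p).
\end{equation*}
If the root of $T$ has $c$ children, then $s'_T(p')=(n-1+c)m-s_T(p)$. So the condition imposed by $T$ is
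\begin{equation*}
s_T(p)<d+(c-1)m.
\end{equation*}
The conditions with $c=1$ say that $\Arb(p)<d$, and the conditions $s'_{i1}\geq0$ say that $p_i\geq u_{i1}$. Taking $T$ to be a path that ends at $i$ shows that $p_i<d$. Thus $p$ lies in a finite set that does not depend on $m$, and the remaining conditions hold automatically when $m$ is large.
\end{proof}

\subsection{Shift and duality}
For deformations with the same interval in every direction, Yoshinaga \cite{Y14} proposed shift and duality laws for logarithmic modules; see also \cite{AFV}. At the level of Hilbert series, such laws hold for all transitive deformations. We need one more identity. Write $h_I(u)$ for the series $h(Z_I;q)$ of $\A(u)$, with the conventions $h_{\{i\}}=1$ and $h_\emptyset=1-q$. Let $[m]_q=1+q+\cdots+q^{m-1}$.

\begin{lem}
\label{lem:grow}
If $u$ is transitive and $m\geq0$, then
\begin{equation*}
h_{[n]}(u+m)=\sum_{I\subseteq[n]}q^{m|I|}\,[m]_q^{\,n-|I|}\,h_I(u).
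\end{equation*}
\end{lem}
\begin{proof}
Fix $k$, and let $u'$ be obtained from $u$ by adding $1$ to every $u_{ik}$. Then $u'$ is transitive. It suffices to show that
\begin{equation*}
h_I(u')=q\,h_I(u)+h_{I\setminus\{k\}}(u)\quad\text{for }k\in I,
\end{equation*}
since we may apply this $m$ times for each $k$. The case $|I|=1$ holds by convention. Otherwise we use Theorem \ref{thm:arb} with a root different from $k$. Each arborescence has exactly one arc into $k$, so the old points contribute $q\,h_I(u)$.

Let $s'$ be the weights for $u'$. Transitivity gives $s'_{ik}+s'_{kj}\geq s'_{ij}$, where we put $s'_{ii}=0$. The new points are those with $s'_{ik}=0$ for some $i$. Given a point of $Z_{I\setminus\{k\}}$, there is exactly one value of $p_k$ with $\min_is'_{ik}=0$, and then the inequality gives $s'_{kj}\geq0$ for all $j$. So forgetting $p_k$ is a bijection from the new points to $Z_{I\setminus\{k\}}$. (When $|I|=2$, the latter set is a single point.)

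We check that this bijection preserves $\arb$. Let $s'_{ik}=0$. Any arborescence on $I\setminus\{k\}$ extends to $I$ at no cost, using the arc $i\to k$. Conversely, delete $k$ from an arborescence on $I$. If $i$ lies in the subtree of some child of $k$, attach that child to the parent of $k$. Attach all remaining children of $k$ to $i$. The result is an arborescence, and the inequality shows that the weight has not increased.
\end{proof}

\begin{cor}
Let $u$ be transitive, and let $k$ be an integer such that $k-u$ is transitive. Then
\begin{align*}
\Hilb(D(\A(u+1)))&=q^n\,\Hilb(D(\A(u))),\\
\Hilb(D(\A(k-u)))&=q^{(k+1)n}\,\Hilb(\Omega(\A(u))).
\end{align*}
\end{cor}
\begin{proof}
Adding $1$ to every $u_{ij}$ and to $p_2,\ldots,p_n$ adds $n$ to $\Arb(p)$. This proves the first identity. For the second, \eqref{eq:union} gives the coefficientwise limit
\begin{equation*}
(1-q)\,\Hilb(D(\A(k-u)))=q^{kn+1}\lim_{m\to\infty}q^{mn}\,h(Z(u+m);q^{-1}).
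\end{equation*}
By Lemma \ref{lem:grow} the limit equals
\begin{equation*}
\Big(\frac{q}{1-q}\Big)^{n-1}\sum_{I\subseteq[n]}(q^{-1}-1)^{|I|-1}\,h_I(u)\big|_{q\mapsto q^{-1}}.
\end{equation*}
The terms of the sum with $|I|\leq1$ add up to $n-1$. Now apply Theorem \ref{thm:forms}.
\end{proof}

Transitivity cannot be dropped. Let $n=3$ and $u_{13}=2$, with all other entries zero. Then $\A(u)$ has the logarithmic vector field $(x_2-x_1)(x_2-x_3)\,\partial/\partial x_2$ of degree $2$. But $u+1$ is transitive, and Theorem \ref{thm:fields} shows that $D(\A(u+1))$ begins in degree $6$, not $5$.

\subsection{Concluding remarks}
For general deformations we have found Hilbert series but not resolutions, and all of our results are in type $A$. This leaves several problems.

\begin{enumerate}
\item Find the graded Betti numbers of $\Omega(\A(u))$ for every $u$, and find the Hilbert series of $D(\A(u))$ when $u$ is not transitive.
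\medskip

\item Do the logarithmic $p$-forms of $\Shi(G)$ and $\Ish(G)$ have the same Hilbert series for every $p$? By the Solomon--Terao formula, this would refine the equality of characteristic polynomials in \cite{AR}.
\medskip

\item Find analogues of the module $M(G)$ and the statistic $\arb$ for other root systems.
\end{enumerate}

\end{document}
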